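\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Berg}{Berg}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*,itemsep=1pt}
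\numberwithin{equation}{section}

\title{The exact Helly number for adapted bases of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jafari and Kaveh showed that the existence of a common adapted basis for a
family of flats in a rank $r$ matroid can be tested on subfamilies of size
$r+1$. We determine the optimal size for every individual matroid. Outside a
trivial case, it is the larger of the size of a largest circuit and the
largest number of pages in a hollow book, a configuration of flats whose ranks
predict a common hyperplane that is missing. For common optimal bases of
arbitrary weight functions, the Helly number is the size of a largest circuit
or cocircuit. Both results extend to valuated matroids. In particular, the
bound $r+1$ holds for the apartments of every tropical linear space. As an
application, we find for each matroid the exact range in which tropical toric
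vector bundles on projective space split.
\end{abstract}

\section{Introduction}

By Helly's theorem, a finite family of convex sets in $\R^n$ with empty
intersection has a subfamily of at most $n+1$ sets whose intersection is
already empty. Jafari and Kaveh \cite{JK} recently proved a theorem of this
kind for the flats of a matroid. We find the best constant in their theorem
for every matroid, and extend the result to valuated matroids.

Let $M$ be a matroid of finite rank $r$ on a possibly infinite set $E$. A
basis $B$ is \emph{adapted} to a set $X\subseteq E$ if $|B\cap X|=\rk(X)$. The
\emph{Helly number} $h(M)$ is the least positive integer $h$ such that a
family of flats of $M$ has a common adapted basis as soon as each of its
subfamilies of size at most $h$ has one. The main theorem of \cite{JK} is the
bound $h(M)\le r+1$, which is attained by $U_{r,r+1}$ for $r\ge2$.

Two invariants determine $h(M)$. The first is the size $c(M)$ of a largest
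circuit. For the second, call flats $G_1,\dots,G_m$, with $m\ge2$, the
\emph{pages of a book} if there is an integer $k$ such that the join of any
$j$ of them has rank $k+j$, for $1\le j\le m$. In a vector space, the pages
would meet in a subspace of dimension $k$, the spine of the book. In a matroid
the spine may be missing, and we call the book \emph{hollow} if
\[
 \rk(G_1\cap\dots\cap G_m)<k.
\]
Let $b(M)$ be the largest number of pages of a hollow book. We put $c(M)=0$ or
$b(M)=0$ if there is no circuit or no hollow book, respectively.

\begin{theorem}[The Helly number of a matroid]\label{main}
For every matroid $M$ of finite rank with $c(M)\ge3$,
\[
 h(M)=\max\{c(M),\,b(M)\}.
\]
If $c(M)\le2$, then $h(M)=1$.
\end{theorem}

A circuit has at most $r+1$ elements. A hollow book has $k\ge1$, and hence at
most $r-1$ pages. So Theorem~\ref{main} contains the bound of \cite{JK}, which
is not used in its proof, and shows that for $r\ge2$ this bound is attained
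exactly when $M$ has a spanning circuit. We also classify the families of
flats that attain it (Proposition~\ref{extremal}). Both terms in the maximum
are needed, and $h(M)$ can be far below the rank. For instance, for $n\ge4$
the cycle matroid of $K_{2,n}$ has $c=4$ and $h=b=n$. Adding an edge between
the two vertices of degree $n$ leaves the rank unchanged and lowers $h$ to
$4$.

The proof rests on a symmetry of minimal obstructions. Suppose that
$F_1,\dots,F_m$ have no common adapted basis, while every proper subfamily has
one. For a set $S$ of indices, consider the gap in the submodular inequality
for the pair
\[
 \bigcap_{i\in S}F_i,\qquad \bigcup_{j\notin S}F_j.
\]
We show that this gap depends only on $|S|$. A positive gap with $|S|\le m-2$
produces a circuit with at least $m$ elements, by way of a triangulated sphere
on the index set. A positive gap with $|S|=m-1$ produces a hollow book with
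$m$ pages.

The symmetry uses only submodularity, and it gives a second result. Let $p$ be
a valuated matroid with underlying matroid $M$ (see
Section~\ref{sec:valuated}); the case $p=0$ is that of an ordinary matroid.
For $w\in\R^E$, call a basis \emph{$w$-optimal} if it maximizes
$p(B)+\sum_{e\in B}w_e$. These bases form a matroid $M_w$. The
\emph{tropical linear space} $\Trop(p)$ consists of the $w$ for which $M_w$
has no loops, and its points at which a given basis is optimal form an
\emph{apartment}. For $W\subseteq\R^E$, let $h(p,W)$ be the least positive
integer $h$ such that a subset of $W$ has a common optimal basis as soon as
each of its subsets of size at most $h$ has one. Write $M^*$ for the dual of
$M$.

\begin{theorem}[Helly numbers for optimal bases]\label{valuated}
Let $p$ be a valuated matroid of rank $r$ on a finite nonempty set $E$, with
underlying matroid $M$.
\begin{enumerate}
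\item We have $h(p,\R^E)=\max\{c(M),\,c(M^*)\}$.
\item If $M$ is loopless, then
\[
 h(p,\Trop(p))=\max_{w\in\Trop(p)}h(M_w)\le r+1.
\]
For $r\ge2$, this number is $r+1$ exactly when $M$ has a spanning circuit.
\end{enumerate}
\end{theorem}

For $p=0$, part (a) computes the Helly number of the faces of the matroid base
polytope. For example, several weightings of the edges of a connected graph
have a common maximum spanning tree whenever every $h$ of them do, where $h$
is the size of a largest cycle or bond, and no smaller number works for that
graph.

Theorem~\ref{main} also applies to the tropical toric vector bundles of
\cite{KM,KhM}. It is shown in \cite{JK} that those of rank $r<n$ on
$\mathbb P^n$ are split. The exact range is as follows.

\begin{corollary}\label{splitting}
Let $M$ be a finite loopless matroid and let $n\ge2$. All tropical toric
vector bundles with matroid $M$ on the fan of $\mathbb P^n$ are split if and
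only if $n\ge h(M)$.
\end{corollary}

In the first case not covered by \cite{JK}, namely $r=n$, we list all the
bundles that are not split (Corollary~\ref{rank-n}).

\medskip
\noindent\textit{Related work.}
For subspaces of a vector space, the bound $r+1$ is due to Klyachko
\cite[Theorem~6.1.2]{Kly}. Kashyap, Kaveh, Manon and Tsvelikhovskiy
\cite{KKMT} proved it for lattices over a discrete valuation ring; their
theorem is a representable case of Theorem~\ref{valuated}(b), as explained in
Remark~\ref{dvr}. Corollary~\ref{splitting} is modelled on Tsvelikhovskiy's
splitting criterion for toric principal bundles \cite{Tsv}, and
Corollary~\ref{rank-n} on Kaneyama's classification of toric vector bundles of
rank $n$ on $\mathbb P^n$ \cite{Kan}. In a modular lattice, the idea of
testing a family by comparing the meet of some members with the join of the
others goes back to J\'onsson \cite{Jon}; see also
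\cite[Chapter~1, \S\S6--7]{PP} for collections of subspaces whose proper
subcollections are distributive. The rank pattern of a book resembles that of
the paddles in \cite{OSW}. From \cite{JK} we borrow the rank criterion for a
common adapted basis and the passage from finite to infinite families. We do
not treat the distributive Helly number studied there.

\medskip
\noindent\textit{Organization.}
Section~\ref{sec:basics} collects elementary facts on submodular functions,
and Section~\ref{sec:structure} describes their minimal failures.
Theorem~\ref{main} is proved in Section~\ref{sec:flats} and
Theorem~\ref{valuated} in Section~\ref{sec:valuated}.
Section~\ref{sec:bundles} contains the applications to bundles.

\section{Background on matroids and submodular functions}\label{sec:basics}

Our matroid terminology follows \cite{Oxley}. The join of flats is the closure
of their union. We write $[m]=\{1,\dots,m\}$, abbreviate $S\cup\{j\}$ and
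$S\setminus\{i\}$ to $S+j$ and $S-i$, and let $\one_X$ be the indicator vector
of $X$, with $\one=\one_E$.

For a real function $\rho$ on a lattice, put
\[
 \Delta(x,y)=\rho(x)+\rho(y)-\rho(x\wedge y)-\rho(x\vee y).
\]
The function is \emph{submodular} if $\Delta\ge0$ everywhere, and
\emph{modular} if $\Delta=0$ everywhere.

\begin{lemma}\label{basic}
Let $\rho$ be a submodular function on a distributive lattice.
\begin{enumerate}
\item If $\Delta(x,y)=0$ and $x\wedge y\le u\le v\le x$, then
$\rho(v)-\rho(u)=\rho(v\vee y)-\rho(u\vee y)$.
\item If $\rho\ge0$, then the zeros of $\rho$ are closed under meet and join.
\item If $\rho$ is modular and vanishes on every interval $[u_{i-1},u_i]$ of a
chain $u_0\le\dots\le u_n$, then it vanishes on $[u_0,u_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $v\wedge(u\vee y)=u$. Hence $u\mapsto\rho(u\vee y)-\rho(u)$ is
nonincreasing on $[x\wedge y,x]$. Its values at the two ends agree, so it is
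constant. Part (b) is immediate. For (c), let $u_0\le y\le u_n$. Then
\[
 \rho(y\wedge u_i)-\rho(y\wedge u_{i-1})
 =\rho\bigl((y\wedge u_i)\vee u_{i-1}\bigr)-\rho(u_{i-1})=0
\]
for every $i$, and so $\rho(y)=\rho(u_0)=0$.
\end{proof}

\begin{definition}
Let $\rho$ be submodular on a distributive lattice $D$. A family in $D$ is
\emph{tight} if $\rho$ is modular on the sublattice that it generates. A
\emph{minimal failure} is a finite family that is not tight, although all its
proper subfamilies are.
\end{definition}

Two lattice terms involve only finitely many generators, so every family that
is not tight contains a minimal failure. A minimal failure has at least two
members.

For a matroid we always take $D=2^E$, with union and intersection, and
$\rho=\rk$. The next lemma is stated for flats in
\cite[Proposition~4.4]{JK}; the argument works for all sets.

\begin{lemma}\label{criterion}
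The sets to which a given basis is adapted are closed under union and
intersection. A finite family of subsets of $E$ has a common adapted basis if
and only if it is tight.
\end{lemma}

\begin{proof}
For a basis $B$, the function $\varphi_B(X)=\rk(X)-|B\cap X|$ is nonnegative
and submodular. Lemma~\ref{basic}(b) gives the first assertion, and rank is
modular on the zeros of $\varphi_B$. Conversely, a finite tight family
generates a finite sublattice. By successive extension, choose $B$ adapted to
all members of a maximal chain of this sublattice. Then $\varphi_B$ is modular
on the sublattice, and vanishes on it by Lemma~\ref{basic}(c).
\end{proof}

\section{A structure theorem for minimal failures}\label{sec:structure}

In this section $\rho$ is any submodular function on a distributive lattice
$D$. A \emph{block circuit of size $n\ge2$} consists of elements
$z,y_1,\dots,y_n$ of $D$, with $y_i\wedge y_j=z$ for $i\ne j$, such that
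\begin{equation}\label{block}
 \sum_{j\in J}\bigl(\rho(y_j)-\rho(z)\bigr)
 -\Bigl(\rho\Bigl(z\vee\bigvee_{j\in J}y_j\Bigr)-\rho(z)\Bigr)
\end{equation}
is zero for every $J\subsetneq[n]$ and positive for $J=[n]$.

\begin{theorem}\label{structure}
Let $x_1,\dots,x_m$ be a minimal failure in $D$. For
$\varnothing\ne S\subsetneq[m]$, put
\[
 \delta(S)=\Delta\Bigl(\bigwedge_{i\in S}x_i,\ \bigvee_{j\notin S}x_j\Bigr).
\]
\begin{enumerate}
\item The number $\delta(S)$ depends only on $s=|S|$; call it $\delta_s$. At
least one of $\delta_1,\dots,\delta_{m-1}$ is positive.
\item If $\delta_s>0$, then $D$ has a block circuit of size
$m+(s-1)(m-s-2)$. This size is at least $m$ when $s=1$ or $s\le m-2$.
\item Put $g_j=\bigwedge_{i\ne j}x_i$ and
$k=\rho(x_1\wedge\dots\wedge x_m)+\delta_{m-1}$. For every nonempty
$J\subseteq[m]$,
\[
 \rho\Bigl(\bigvee_{j\in J}g_j\Bigr)=k+\sum_{j\in J}\bigl(\rho(g_j)-k\bigr).
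\]
\end{enumerate}
\end{theorem}

We first parametrize the sublattice generated by the $x_i$.
Lemma~\ref{increments} then extracts two rules from minimality, and the
theorem follows from these rules.

Let $P$ be the set of nonempty proper subsets of $[m]$, ordered by inclusion.
Write $x_S=\bigwedge_{i\in S}x_i$, and for an up-set $U$ of $P$ put
\[
 x(U)=x_{[m]}\vee\bigvee_{S\in U}x_S,\qquad f(U)=\rho(x(U)).
\]
Since $D$ is distributive and $x_S\wedge x_R=x_{S\cup R}$, the map
$U\mapsto x(U)$ is a homomorphism from the lattice of up-sets onto the
sublattice generated by the $x_i$. Thus $f$ is submodular. The up-set
$U_i=\{S\in P:i\in S\}$ is mapped to $x_i$.

For $S\in P$, let
\[
 U_S^-=\{R\in P:R\supsetneq S\},\qquad U_S^+=\{R\in P:R\not\subseteq S\}.
\]
The up-sets $U$ that omit $S$ and for which $U+S$ is again an up-set are
exactly those with $U_S^-\subseteq U\subseteq U_S^+$. For these put
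\[
 d_S(U)=f(U+S)-f(U),\qquad \alpha_S=d_S(U_S^-).
\]
By submodularity, $d_S(U)$ is nonincreasing in $U$. We have
$\bigcap_{i\in S}U_i=U_S^-+S$ and $\bigcup_{j\notin S}U_j=U_S^+$, so that
$\delta(S)=d_S(U_S^-)-d_S(U_S^+)$. Therefore
\begin{equation}\label{range}
 \alpha_S-\delta(S)\le d_S(U)\le\alpha_S.
\end{equation}

\begin{lemma}\label{increments}
Let $S\in P$, and let $U$ be an up-set with
$U_S^-\subseteq U\subseteq U_S^+$.
\begin{enumerate}
\item If there is $j\notin S$ such that no proper subset of $S+j$ belongs to
$U$, then $d_S(U)=\alpha_S$.
\item If there is $i\in S$ such that $S-i+j\in U$ for all $j\notin S$, then
$d_S(U)=\alpha_S-\delta(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $S+j=[m]$, then $U=\varnothing=U_S^-$. Otherwise put
$N=\bigcap_{l\in S}U_l$ and $V=\bigcup_{l\notin S+j}U_l$. Both $x(N)$ and
$x(V)$ are generated by the tight family obtained by omitting $x_j$, so
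$\Delta(N,V)=0$ for the function $f$. Since
$N\cap V\subseteq U_S^-\subseteq N=U_S^-+S$, Lemma~\ref{basic}(a) gives
$d_S(U_S^-\cup V)=\alpha_S$. By hypothesis $U\subseteq U_S^-\cup V$, and the
claim follows from the monotonicity of $d_S$.

(b) If $S=\{i\}$, then $U=U_S^+$. Otherwise put $N=\bigcap_{l\in S-i}U_l$ and
$V=U_S^+$. Now $x(N)$ and $x(V)$ are generated without $x_i$, so again
$\Delta(N,V)=0$. The up-set $W=N\cap V$ contains $U_S^-$, and
$W+S\subseteq N$. Lemma~\ref{basic}(a) gives
$d_S(W)=d_S(V)=\alpha_S-\delta(S)$. Each member of $W$ contains $S-i+j$ for
some $j\notin S$. Hence $W\subseteq U\subseteq V$, and monotonicity applies
again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
If all $\delta(S)$ vanished, then adding the members of an up-set $U$ in order
of decreasing size and using \eqref{range} would give
$f(U)=f(\varnothing)+\sum_{S\in U}\alpha_S$. The family would then be tight.
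So some $\delta(S)$ is positive.

Fix $s$ with $1\le s\le m-1$, and put $t=m-s$. We index the $s$-subsets of
$[m]$ by their complements. For a family $\cA$ of $t$-subsets of $[m]$, define
\[
 U(\cA)=\{R\in P:|R|>s\}\cup\{T^c:T\in\cA\},\qquad
 \nu(\cA)=\sum_{T\in\cA}\alpha_{T^c}-f(U(\cA))+f(U(\varnothing)).
\]
The function $\nu$ is supermodular and $\nu(\varnothing)=0$. For
$T\notin\cA$, the increment $\nu(\cA+T)-\nu(\cA)$ equals
$\alpha_{T^c}-d_{T^c}(U(\cA))$. By \eqref{range} and Lemma~\ref{increments},
it obeys the following rules.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item It lies between $0$ and $\delta(T^c)$.
\item It is $0$ if some $(t-1)$-subset of $T$ lies in no member of $\cA$.
\item It is $\delta(T^c)$ if, for some $i\notin T$, the family $\cA$ contains
all $t$-subsets of $T+i$ other than $T$.
\end{enumerate}

Call two $t$-sets adjacent if they share exactly $t-1$ elements. Call a
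nonempty family $\cC$ of $t$-sets a \emph{cycle} if it is connected under
adjacency and every $(t-1)$-set lies in exactly zero or two of its members.
For every cycle,
\begin{equation}\label{proper}
 \nu(\cA)=0\qquad\text{whenever }\cA\subsetneq\cC.
\end{equation}
Indeed, if $\cA$ is nonempty, some $T\in\cA$ is adjacent to some
$T'\in\cC\setminus\cA$. No member of $\cA-T$ contains $T\cap T'$. So
$\nu(\cA)=\nu(\cA-T)$ by (R2), and induction applies.

For a $(t+1)$-set $Q$, the family $\partial Q$ of its $t$-subsets is a cycle.
By \eqref{proper} and (R3),
\[
 \nu(\partial Q)=\delta(T^c)\qquad\text{for every }T\in\partial Q.
\]
Thus $\delta(T^c)$ takes the same value on adjacent $t$-sets, and hence on all
$t$-sets. This proves (a).

For (b), suppose that $\cC$ is a cycle with $\nu(\cC)\ge\delta_s$, and that
some $i\in[m]$ lies in no member of $\cC$. Choose $T\in\cC$ and put
\[
 \cC'=\bigl(\cC\cup\partial(T+i)\bigr)-T.
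\]
This is the subdivision of the simplex $T$ at the new vertex $i$. It is again
a cycle, with $|\cC|+t-1$ members. Since $\cC\cap\partial(T+i)=\{T\}$ and
$\nu(\{T\})=0$, supermodularity gives
$\nu(\cC\cup\partial(T+i))\ge2\delta_s$. Then (R1) gives
$\nu(\cC')\ge\delta_s$. Starting from some $\partial Q$, we can perform this
step $m-(t+1)=s-1$ times. The result is a cycle $\cC$ with
$\nu(\cC)\ge\delta_s>0$ and
\[
 |\cC|=t+1+(s-1)(t-1)=m+(s-1)(m-s-2).
\]
Put $z=x(U(\varnothing))$ and $y_T=x(U(\{T\}))$ for $T\in\cC$. The pairwise
meets of the $y_T$ equal $z$, and $\rho(y_T)-\rho(z)=\alpha_{T^c}$ by (R2). So
the expression \eqref{block} for $\cA\subseteq\cC$ is $\nu(\cA)$. By
\eqref{proper}, these elements form a block circuit.

For (c), take $t=1$. Then $x(U(\varnothing))=x_{[m]}$, and the family
$\cA=\{\{j\}:j\in J\}$ has $x(U(\cA))=\bigvee_{j\in J}g_j$. Rules (R2) and
(R3) give $\nu(\cA)=(|J|-1)\delta_{m-1}$. Since
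$\alpha_{[m]-j}=\rho(g_j)-\rho(x_{[m]})$, this is the required formula.
\end{proof}

\begin{example}
In the cycle matroid of $K_m$, $m\ge3$, let $x_i$ be the set of edges that
avoid the vertex $i$. This is a minimal failure with $\delta_{m-2}=1$. Here
$t=2$, and the proof of (b) starts with a triangle and subdivides edges until
it reaches a Hamiltonian cycle.
\end{example}

\section{The Helly number for flats}\label{sec:flats}

In this section we prove Theorem~\ref{main}, classify the largest minimal
failures, and make the formula explicit for graphs.

\subsection{Books}

We need books for valuated matroids as well, so we treat them in a slightly
wider setting. A \emph{ranked lattice} is a lattice $L$ with a strictly
increasing submodular function $\rho:L\to\Z$ such that, whenever $x<y$, there
is $a$ with $x<a\le y$ and $\rho(a)=\rho(x)+1$. The lattice of flats of a
matroid is an example.

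For $G_1,\dots,G_m\in L$, $m\ge2$, write $G_J=\bigvee_{j\in J}G_j$. These
elements form a \emph{thick book} with parameter $k\in\Z$ if
\begin{equation}\label{thick}
 \rho(G_J)=k+\sum_{j\in J}\bigl(\rho(G_j)-k\bigr)
 \qquad(\varnothing\ne J\subseteq[m]).
\end{equation}
It is \emph{hollow} if $\rho(\bigwedge_jG_j)<k$, and it is a \emph{book} if
$\rho(G_j)=k+1$ for all $j$.

\begin{lemma}\label{books}
Let $G_1,\dots,G_m$ be a thick book in a ranked lattice $L$.
\begin{enumerate}
\item If $I\cap J\ne\varnothing$, then $G_I\wedge G_J=G_{I\cap J}$. In
particular, $G_j=\bigwedge_{i\ne j}G_{[m]-i}$.
\item The meet of any two of the pages is $Z=\bigwedge_jG_j$.
\item If the thick book is hollow, then $L$ has a hollow book with $m$ pages.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $G_{I\cap J}\le G_I\wedge G_J$, while \eqref{thick} and
submodularity give $\rho(G_I\wedge G_J)\le\rho(G_{I\cap J})$.

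(b) For distinct $i,j,l$, part (a) gives
$G_i\wedge G_j\le G_{\{i,l\}}\wedge G_{\{j,l\}}=G_l$.

(c) In a hollow thick book, $\rho(G_j)>k$ for all $j$. Indeed, for $i\ne j$ we
have $\rho(G_j)-k=\rho(G_i\vee G_j)-\rho(G_i)\ge0$. Equality would force
$G_j=Z$ by (b), and then $\rho(Z)=k$.

Choose a hollow thick book with $m$ pages that minimizes
$\sum_j(\rho(G_j)-k)$, and suppose that $\rho(G_1)\ge k+2$. Put $F=G_{[m]-1}$.
By (a), $G_1\wedge F\le G_{\{1,2\}}\wedge F=G_2$, so $G_1\wedge F=Z$. Choose
$a$ with $Z<a\le G_1$ and $\rho(a)=\rho(Z)+1$, and put
\[
 Y=G_1\wedge(F\vee a).
\]
Then $a\le Y$ and $a\not\le F$, and $F\vee Y=F\vee a$ has rank $\rho(F)+1$.
For nonempty $J\subseteq[m]-1$, submodularity applied to $G_J\vee G_1$ and
$F\vee Y$ gives
\[
 \rho(G_J\vee G_1)-\rho(G_J\vee Y)\ge\rho(F\vee G_1)-\rho(F\vee Y)
 =\rho(G_1)-k-1.
\]
By \eqref{thick}, this says that $\rho(G_J\vee Y)\le\rho(G_J)+1$. As
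$Y\not\le G_J$, we obtain
\begin{equation}\label{plus-one}
 \rho(G_J\vee Y)=\rho(G_J)+1.
\end{equation}
In the same way, submodularity applied to $G_1$ and $F\vee Y$ gives
$\rho(Y)\le k+1$.

If $\rho(Y)=k+1$, then by \eqref{plus-one} the elements $Y,G_2,\dots,G_m$ form
a thick book with parameter $k$ and meet $Z$. If $\rho(Y)\le k$, then by
\eqref{thick} and \eqref{plus-one} the elements
$G_1,\,G_2\vee Y,\dots,G_m\vee Y$ form a thick book with parameter $k+1$,
whose meet lies below $G_1\wedge(F\vee Y)=Y$. In both cases the new thick book
is hollow and has a smaller sum. This contradiction shows that every page has
rank $k+1$.
\end{proof}

\subsection{The formula}

\begin{lemma}\label{lower}
If $3\le m\le c(M)$ or $2\le m\le b(M)$, then $M$ has a minimal failure
consisting of $m$ flats.
\end{lemma}

\begin{proof}
Let $C$ be a circuit containing distinct elements $e_1,\dots,e_m$, where
$m\ge3$. Put $K=C\setminus\{e_1,\dots,e_m\}$ and $F_i=\cl(K+e_i)$. A basis
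containing $C-e_j$ is adapted to all $F_i$ with $i\ne j$. Since $m\ge3$, it
follows that any two of the $F_i$ meet in $\cl(K)$. A basis adapted to all the
$F_i$ would therefore have $|K|$ elements in $\cl(K)$ and one further element
in each $F_i$. These would be $|C|$ independent elements of $\cl(C)$, which is
impossible.

If $2\le m\le b(M)$, then by Lemma~\ref{books}(b) we can discard pages to
obtain a hollow book $G_1,\dots,G_m$. Put $F_i=G_{[m]-i}$. Fix $j$, and let
$I$ consist of a basis of $G_j$ and one element $e_i\in G_i\setminus G_j$ for
each $i\ne j$. Since $G_j+e_i$ spans $G_j\vee G_i$, the set $I$ spans
$G_{[m]}$ and $I-e_i$ spans $F_i$. As $|I|\le k+m$, the set $I$ is
independent, and any basis containing it is adapted to all $F_i$ with
$i\ne j$. A basis adapted to all the $F_i$ would be adapted to $G_1$ and $G_2$
by Lemma~\ref{books}(a). Then $\rk(G_1\cap G_2)=2(k+1)-(k+2)=k$. By
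Lemma~\ref{books}(b), the book would not be hollow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $c(M)\le2$, then every basis meets every parallel class, and so is adapted
to every flat. Assume that $c(M)\ge3$, and put $h=\max\{c(M),b(M)\}$.
Lemma~\ref{lower} gives $h(M)\ge h$.

Let $F_1,\dots,F_m$ be a minimal failure consisting of flats. We show that
$m\le h$ by applying Theorem~\ref{structure} to the rank function on $2^E$.

Suppose that $\delta_{m-1}>0$. The sets $\bigcap_{i\ne j}F_i$ are flats, and a
union of flats has the same rank as their join. By
Theorem~\ref{structure}(c), these flats form a hollow thick book. So
$m\le b(M)$ by Lemma~\ref{books}(c).

Otherwise $\delta_s>0$ for some $s\le m-2$, and there is a block circuit
$Z,Y_1,\dots,Y_n$ with $n\ge m$. Choose a basis $I_0$ of $Z$, and extend it to
a basis $I_0\sqcup I_j$ of each $Y_j$. The sets $I_j\subseteq Y_j\setminus Z$
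are pairwise disjoint, and the size of $I_0\cup\bigcup_{j\in J}I_j$ exceeds
its rank by the quantity \eqref{block}. This set is therefore independent for
$J\subsetneq[n]$ and dependent for $J=[n]$. In the latter case it contains a
circuit, which must meet each of $I_1,\dots,I_n$. So $m\le c(M)$.

Now suppose that in a family of flats every subfamily of size at most $h$ has
a common adapted basis. The family contains no minimal failure, so by
Lemma~\ref{criterion} every finite subfamily has a common adapted basis. We
conclude as in \cite{JK}: a basis is adapted to only $2^r$ flats, so the
family is itself finite.
\end{proof}

\subsection{The largest minimal failures}

For $r\ge2$, call $r+1$ flats a \emph{frame of points} if any $r$ of them are
the $r$ flats of rank one spanned by the elements of some basis. Such a frame
consists of the closures of the elements of a spanning circuit. Call $r+1$
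flats a \emph{frame of hyperplanes} if any $r$ of them are the $r$ hyperplanes
spanned by subsets of some basis.

\begin{proposition}\label{extremal}
A minimal failure $F_1,\dots,F_m$ of flats in a rank $r$ matroid satisfies
\[
 \sum_{s=1}^{m-1}\binom{m-1}{s}\delta_s\le r.
\]
For $r\ge2$, the minimal failures consisting of $r+1$ flats are exactly the
frames of points and the frames of hyperplanes.
\end{proposition}

\begin{proof}
Let $B$ be adapted to all $F_i$ with $i\ne j$. Call $\{i\ne j:e\in F_i\}$ the
\emph{pattern} of $e\in B$. For nonempty $S\subseteq[m]-j$, put
$X=\bigcap_{i\in S}F_i$ and $V=\bigcup_{i\notin S+j}F_i$. By
Lemma~\ref{criterion}, the number of elements of $B$ with pattern $S$ is
\[
 \rk(X)-\rk(X\cap V)\ge\rk(X)-\rk\bigl(X\cap(V\cup F_j)\bigr)\ge\delta(S).
\]
Summing over $S$ gives the inequality.

Let $m=r+1$. There is no hollow book with $m$ pages, so $\delta_r=0$ as in the
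proof of Theorem~\ref{main}. Hence $\delta_s\ge1$ for some $s\le r-1$, and
$\binom rs\le r$ forces $s\in\{1,r-1\}$. For every $j$, the patterns of the
$r$ elements of $B$ are then exactly the $s$-subsets of $[m]-j$. This
describes a frame of points if $s=1$, and a frame of hyperplanes if $s=r-1$.
Conversely, a frame is a minimal failure, since a basis is adapted to only $r$
flats of rank one and only $r$ hyperplanes.
\end{proof}

\subsection{Graphic matroids}

In a graph, hollow books correspond to $K_{2,m}$-minors whose two branch sets
on the small side are not adjacent.

\begin{proposition}\label{graphs}
Let $\Gamma$ be a finite graph and $m\ge3$. Its cycle matroid has a hollow
book with $m$ pages if and only if there are disjoint nonempty vertex sets
$C_1,C_2,A_1,\dots,A_m$, each inducing a connected subgraph, such that every
$A_j$ is joined by an edge to each of $C_1$ and $C_2$, and no edge joins $C_1$
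to $C_2$.
\end{proposition}

\begin{proof}
Given such sets, let $G_j$ consist of the edges inside $C_1\cup C_2\cup A_j$
and the edges inside each $A_i$. If $Z=\bigcap_jG_j$, then
$\rk(G_J)=\rk(Z)+1+|J|$ for nonempty $J$, so these flats form a hollow book.

Conversely, let $G_1,\dots,G_m$ be a hollow book and put $G=G_{[m]}$. View
flats as subgraphs on the whole vertex set $V$, and let $W(X)$ be the algebra
of real functions on $V$ that are constant on the components of $X$. Its
dimension is $|V|-\rk(X)$. The flat $G_{[m]-i}$ cuts one component of $G$ in
two; let $\varphi_i$ be the indicator function of one of the two parts. Then
$\varphi_i\in W(G_j)$ exactly when $i\ne j$. So the $\varphi_i$ are
independent modulo $W(G)$, and counting dimensions gives
\[
 W(G_j)=W(G)+\langle\varphi_i:i\ne j\rangle.
\]
Call a maximal subset of a component of $G$ on which all $\varphi_i$ are
constant a \emph{class}. Each component of $G_j$ is either a class, or a union
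of two classes that differ only in the value of $\varphi_j$.

There is exactly one component of the second kind. There is at least one,
since $\varphi_j\notin W(G_j)$. Suppose there were two, containing vertices
$u,u'$ and $v,v'$ respectively, with $\varphi_j=0$ at $u,v$ and $\varphi_j=1$
at $u',v'$. Every $\psi\in W(G_j)+\R\varphi_j$ satisfies
$\psi(u')-\psi(u)=\psi(v')-\psi(v)$. The two components lie in one component
of $G$, so some $\varphi_l$ with $l\ne j$ distinguishes them, and
$\psi=\varphi_j\varphi_l$ violates this equation. But for $i\notin\{j,l\}$ we
have $\varphi_j\varphi_l\in W(G_i)\subseteq W(G_j)+\R\varphi_j$, a
contradiction.

It follows that there are $|V|-k$ classes. The flat $\bigcap_jG_j$ consists of
all edges inside classes, and it has more than $|V|-k$ components. So some
class $C$ induces a disconnected subgraph. It is not a component of any $G_j$,
and hence the component of $G_j$ of the second kind is $C\cup A_j$ for a class
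$A_j$. The $A_j$ are distinct, and $A_j$ is connected because it is a
component of $G_i$ for $i\ne j$. Since $C\cup A_j$ is connected, any two
components of the subgraph induced by $C$ can serve as $C_1$ and $C_2$.
\end{proof}

\begin{example}
For $n\ge3$, the cycle matroid of $K_{2,n}$ has rank $n+1$, with $c=4$ and
$b=n$. Thus $h=\max\{4,n\}$. Now join the two vertices of degree $n$. They
become adjacent to all other vertices, so they cannot lie in $C_1\cup C_2$.
Then $C_1$ is a single vertex of degree two, and Proposition~\ref{graphs}
gives $b\le2$. Hence $h=4$.
\end{example}

\section{Helly numbers for valuated matroids}\label{sec:valuated}

In this section $E$ is finite, and we prove Theorem~\ref{valuated}. A
\emph{valuated matroid} \cite{DW} with underlying matroid $M$ is a real
function $p$ on the bases of $M$, extended by $-\infty$ to other sets, such
that for all bases $B,B'$ and $e\in B\setminus B'$ there is
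$f\in B'\setminus B$ with
\[
 p(B)+p(B')\le p(B-e+f)+p(B'-f+e).
\]
Write $w(X)=\sum_{e\in X}w_e$. We use three standard facts
\cite[\S5.2]{Mur}. The $w$-optimal bases are the bases of a matroid $M_w$. A
basis is $w$-optimal if and only if no exchange of a single element increases
$p(B)+w(B)$. Finally, $p^*(E\setminus B)=p(B)$ defines a valuated matroid with
underlying matroid $M^*$. Tropical linear spaces were introduced in
\cite{Spe}, and their apartments are the local tropical linear spaces of
\cite{Rin}.

In the next three lemmas, $M$ is loopless.

\begin{lemma}\label{initial-circuits}
Every circuit of a matroid $M_w$ is contained in a circuit of $M$. Every
circuit of $M$ is a circuit of $M_w$ for some $w\in\Trop(p)$.
\end{lemma}

\begin{proof}
Let $C$ be a circuit of $M_w$, let $e\in C$, and extend $C-e$ to a basis $B$
of $M_w$. For $f\in C-e$, the set $B-f+e$ is a basis of $M_w$, and hence of
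$M$. So $C$ lies in the fundamental circuit of $e$ with respect to $B$ in $M$.

Now let $C$ be a circuit of $M$, let $e\in C$, and extend $C-e$ to a basis $B$
of $M$. Put $w_f=p(B-f+e)-p(B)$ for $f\in C-e$, put $w_f=0$ for
$f\in B\setminus C$, and put
\[
 w_g=\min_{f\in B}\bigl(w_f+p(B)-p(B-f+g)\bigr)\qquad(g\notin B).
\]
These minima are finite, since $M$ is loopless. No single exchange improves
$B$, so $B$ is $w$-optimal, and $B-f+g$ is $w$-optimal exactly when $f$
attains the minimum for $g$. Thus $M_w$ is loopless. For $g=e$ the minimum is
attained exactly on $C-e$, so $C$ is a fundamental circuit of $M_w$.
\end{proof}

For the next two lemmas, assume also that $p$ takes integer values on bases.
On the distributive lattice $\Z^E$, with the coordinatewise order, put
\[
 \rho(x)=\max_B\bigl(p(B)+x(B)\bigr),
\]
and let $\rk_x$ be the rank function of $M_x$. Part (a) below is standard in
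discrete convex analysis, and the lattice in (c) is the one studied by Hirai
\cite{Hir}. We include the short proofs.

\begin{lemma}\label{integer}
\begin{enumerate}
\item For $x\in\Z^E$ and $X\subseteq E$, we have
$\rho(x+\one_X)=\rho(x)+\rk_x(X)$. The function $\rho$ is nondecreasing and
submodular.
\item Points $x_1,\dots,x_N\in\Z^E$ have a common optimal basis if and only if
the family of all translates $x_i+t\one$, $t\in\Z$, is tight.
\item The set $L=\Trop(p)\cap\Z^E$ is a ranked lattice with respect to $\rho$.
Meets in $L$ are coordinatewise minima, and a join in $L$ has the same value
of $\rho$ as the coordinatewise maximum. For $x\in L$, the map
$X\mapsto x+\one_X$ identifies the flats of $M_x$ with the interval
$[x,x+\one]$ of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ be a basis of $M_x$ adapted to $X$. A single exchange that raises
$|B\cap X|$ raises it by one. Its result is not $x$-optimal, so it lowers
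$p(B)+x(B)$ by at least one. Hence $B$ is $(x+\one_X)$-optimal, which gives
the formula and the monotonicity. The formula also gives
$\Delta(x+\one_{\{e\}},x+\one_{\{f\}})\ge0$ for $e\ne f$. Every $\Delta(x,y)$
is a telescoping sum of such terms, because $x-(x\wedge y)$ and
$y-(x\wedge y)$ have disjoint supports.

(b) For a basis $B$, put $\varphi_B(y)=\rho(y)-p(B)-y(B)$. This function is
nonnegative, submodular and invariant under translation by $\one$. If it
vanishes at the $x_i$, then the translates are tight by Lemma~\ref{basic}(b).

Conversely, suppose that $\rho$ is modular on the sublattice $K$ generated by
the translates, and put $x=x_1$. The sets $X$ with $x+\one_X\in K$ are closed
under union and intersection, and $\rk_x$ is modular on them by (a). By
Lemma~\ref{criterion}, some basis $B$ of $M_x$ is adapted to all of them. Then
$\varphi_B$ vanishes on the interval $[x,x+\one]$ of $K$. Since $K+\one=K$, it
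vanishes on every interval $[x+t\one,x+(t+1)\one]$ of $K$. By
Lemma~\ref{basic}(c) it vanishes on $K$, so $B$ is optimal for every $x_i$.

(c) For $x\in\Z^E$, the set $\{y\ge x:\rho(y)=\rho(x)\}$ is finite, since
every element of $E$ lies in a basis. It is closed under maxima by (a), so it
has a greatest element $\bar x$. If $x\le y$, then
$\rho(\bar x\wedge y)=\rho(\bar x)$, so $\rho(\bar x\vee y)=\rho(y)$ and
$\bar x\le\bar y$. Thus $x\mapsto\bar x$ is a closure operator that preserves
$\rho$. By (a), its closed points are exactly the points of $L$. This gives
the description of meets and joins, and shows that $\rho$ is submodular and
strictly increasing on $L$.

If $x<y$ in $L$, choose $e$ with $x_e<y_e$. The closure $a$ of
$x+\one_{\{e\}}$ satisfies $x<a\le y$ and $\rho(a)=\rho(x)+1$. Finally, if
$x\in L$, then $x+\one\in L$. So the closure of $x+\one_X$ lies below
$x+\one$, and by (a) it is $x+\one_Y$, where $Y$ is the closure of $X$ in
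$M_x$.
\end{proof}

\begin{lemma}\label{localize}
\begin{enumerate}
\item If $\Z^E$ has a block circuit of size $n$, then $n\le c(M)$.
\item If $L$ has a hollow book with $m$ pages, then so does $M_x$ for some
$x\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z,y_1,\dots,y_n$ be a block circuit. The vectors $a_i=y_i-z$ are
nonnegative and have disjoint supports. Put $a=\sum_ia_i$. For an integer
vector $u$ with $0\le u\le a$, let $u_i=u\wedge a_i$ and
\[
 \mu(u)=\sum_i\bigl(\rho(z+u_i)-\rho(z)\bigr)-\bigl(\rho(z+u)-\rho(z)\bigr).
\]
By submodularity, $\mu$ is nondecreasing. Also $\mu(0)=\mu(a-a_i)=0$ for all
$i$, and $\mu(a)>0$. Choose a minimal $u$ with $\mu(u)>0$. No $u_i$ is zero,
so we can choose $e_i$ in the support of each $u_i$. Put
\[
 C=\{e_1,\dots,e_n\},\qquad x=z+u-\one_C,\qquad
 \varepsilon_i=\rho(z+u_i)-\rho(z+u_i-\one_{\{e_i\}})\in\{0,1\}.
\]
Since $\mu(u-\one_C)=0$, Lemma~\ref{integer}(a) gives
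\[
 \mu(u-\one_C+\one_I)=\sum_{e_i\in I}\varepsilon_i-\rk_x(I)
 \qquad(I\subseteq C).
\]
By the choice of $u$, this is zero for $I\subsetneq C$ and positive for $I=C$.
If some $\varepsilon_i$ were zero, we would get $\rk_x(C)<\rk_x(C-e_i)$. So
all $\varepsilon_i$ equal one, and $C$ is a circuit of $M_x$. Now apply
Lemma~\ref{initial-circuits}.

(b) Let $G_1,\dots,G_m$ be the book, and put $G=G_{[m]}$ and $F_i=G_{[m]-i}$.
As $\rho(G)=\rho(F_i)+1$, the point $G$ is the closure of $F_i+\one_{\{e\}}$
for some $e$. Hence $G\le F_i+\one$. So $x=G-\one\in L$ lies below every
$F_i$, and by Lemma~\ref{books}(a) it lies below every $G_j$. The book is thus
contained in the interval $[x,x+\one]$. By Lemma~\ref{integer}, this interval
is the lattice of flats of $M_x$, with ranks shifted by $\rho(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{valuated}]
In (a), both sides equal one if $M$ has only one basis. Otherwise neither side
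changes when loops and coloops are removed. So for (a) we assume that $M$ and
$M^*$ are both loopless.

We begin with the lower bounds. For $X\subseteq E$ and small $\varepsilon>0$,
the $(w+\varepsilon\one_X)$-optimal bases are the bases of $M_w$ adapted to
$X$, that is, the bases of $(M_w|X)\oplus(M_w/X)$. If $w\in\Trop(p)$ and $X$
is a flat of $M_w$, this matroid is loopless. Hence $h(p,\Trop(p))\ge h(M_w)$.
For (a), use Lemma~\ref{initial-circuits} to make a largest circuit of $M$ a
circuit of some $M_w$, and let $X$ run over its singletons. This gives
$h(p,\R^E)\ge c(M)$. A basis is $w$-optimal for $p$ exactly when its
complement is $(-w)$-optimal for $p^*$. So also
$h(p,\R^E)=h(p^*,\R^E)\ge c(M^*)$.

For the upper bounds, we first pass to integers. The assertions depend only on
$M$ and on the finite collection of matroids $M_w$. The exchange axiom, and
the condition that a given set of bases be the set of $w$-optimal bases, are
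Boolean combinations of rational linear inequalities in $(p,w)$. By
Fourier--Motzkin elimination, so is the condition on $p$ that such a $w$
exists. A satisfiable condition of this kind has a rational solution. We can
therefore replace $p$ by a rational valuated matroid on $M$ with the same
collection of matroids $M_w$, choose a rational $w$ for each of them, and
clear denominators. So we assume that $p$ is integer valued, and we need only
consider finite families in $\Z^E$.

Suppose that $x_1,\dots,x_N\in\Z^E$ have no common optimal basis, while every
$h$ or fewer of them have one. By Lemma~\ref{integer}(b), their translates
contain a minimal failure $y_1,\dots,y_m$ with $m>h$. It suffices to show that
$m$ is at most the claimed Helly number.

If $\delta_s>0$ for some $s\le m-2$, then Theorem~\ref{structure}(b) and
Lemma~\ref{localize}(a) give $3\le m\le c(M)$. This suffices for (a). It also
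suffices for (b), since then $c(M)\le h(M_w)$ for some $w\in\Trop(p)$, by
Lemmas~\ref{initial-circuits} and~\ref{lower}.

There remains the case $\delta_{m-1}>0$. For (a), the function attached to
$p^*$ satisfies $\rho^*(-x)=\rho(x)-x(E)$. Since $x\mapsto-x$ exchanges meets
and joins, the points $-y_1,\dots,-y_m$ form a minimal failure for $\rho^*$,
whose number $\delta_1$ is our $\delta_{m-1}$. Theorem~\ref{structure}(b) with
$s=1$ and Lemma~\ref{localize}(a) give $m\le c(M^*)$. For (b), the $y_i$ lie
in $L$. By Theorem~\ref{structure}(c) and Lemma~\ref{integer}(c), the points
$\bigwedge_{i\ne j}y_i$ form a hollow thick book in $L$. Then
Lemmas~\ref{books}(c), \ref{localize}(b) and~\ref{lower} give
$m\le b(M_x)\le h(M_x)$ for some $x\in L$.

The bound $r+1$ and its equality case follow from Theorem~\ref{main}, because
$\max_{w\in\Trop(p)}c(M_w)=c(M)$ by Lemma~\ref{initial-circuits}.
\end{proof}

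\begin{remark}\label{dvr}
Let $K$ be a field with a discrete valuation and uniformizer $\varpi$. Let
$\Lambda_1,\dots,\Lambda_N$ be lattices in $K^r$, and call a basis of $K^r$
adapted to $\Lambda_i$ if it can be rescaled to a basis of $\Lambda_i$.
Suppose that every subfamily of size at most $r+1$ has a common adapted basis,
and let $E$ be the union of one such basis for each subfamily. Then
$p(B)=-\operatorname{val}\det B$ is a valuated matroid on $E$ \cite{DW}. Put
$w_i(e)=\max\{t:e\in\varpi^t\Lambda_i\}$. Comparing determinants shows that
the $w_i$-optimal bases are the bases in $E$ adapted to $\Lambda_i$. So
$M_{w_i}$ is represented by the images of the vectors $\varpi^{-w_i(e)}e$ in
$\Lambda_i/\varpi\Lambda_i$. These images are nonzero, and hence
$w_i\in\Trop(p)$. Theorem~\ref{valuated}(b) now gives a basis adapted to all
the $\Lambda_i$, which is the main theorem of \cite{KKMT}.
\end{remark}

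\section{Splitting of tropical toric vector bundles}\label{sec:bundles}

Let $M$ be finite and loopless. Its Bergman fan $\Berg(M)$ is $\Trop(p)$ for
$p=0$. Equivalently, it consists of the $w\in\R^E$ whose minimum on each
circuit is attained at least twice. The sets $\{e:w_e\ge t\}$ are then flats,
and they form the \emph{flag} of $w$. The point $w$ lies in the apartment
$A_B$ of a basis $B$ exactly when $B$ is adapted to its flag. Moreover, $A_B$
is defined in $\R^E$ by the equations
\begin{equation}\label{apartment}
 w_e=\min\{w_f:f\in C(e,B)-e\}\qquad(e\notin B),
\end{equation}
where $C(e,B)$ is the fundamental circuit \cite[\S3]{KM}.

Following \cite{KM}, a \emph{tropical toric vector bundle} with matroid $M$ on
a fan $\Sigma$ is a map $\Phi:|\Sigma|\to\Berg(M)$ that sends each cone into
some $A_B$, in such a way that the coordinates indexed by $B$ are integral
linear functions on the cone. It is \emph{split} if one apartment contains the
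whole image. Let $v_0,\dots,v_n$ be the primitive ray generators of the fan of
$\mathbb P^n$.

\begin{lemma}\label{rays}
The assignment $\Phi\mapsto(\Phi(v_0),\dots,\Phi(v_n))$ is a bijection from
the bundles with matroid $M$ on the fan of $\mathbb P^n$ to the tuples
$(w_0,\dots,w_n)$ of integer points of $\Berg(M)$ in which any $n$ entries lie
in an apartment. The bundle is split if and only if all the $w_i$ lie in one
apartment.
\end{lemma}

\begin{proof}
Let $B$ be an optimal basis for $u\in\R^E$, and let $\bar u$ be the point of
$A_B$ that agrees with $u$ on $B$. Optimality and \eqref{apartment} give
$u\le\bar u$. By the circuit condition, every point of $\Berg(M)$ above $u$ is
also above $\bar u$. So $\bar u$ does not depend on the choice of $B$.

Each point of the fan is uniquely of the form $\sum_i\lambda_iv_i$ with
$\min_i\lambda_i=0$. A basis that is optimal for each $w_i$ with $\lambda_i>0$
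is optimal for $\sum_i\lambda_iw_i$. It follows that a bundle with
$\Phi(v_i)=w_i$ must be given by
\[
 \Phi\Bigl(\sum_i\lambda_iv_i\Bigr)=\overline{\sum_i\lambda_iw_i},
\]
and that this formula defines a bundle for every tuple as in the statement. If
all $w_i$ lie in $A_B$, then so does the whole image.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{splitting}]
Any $n$ flats taken from the flags of $w_0,\dots,w_n$ have a common adapted
basis. If $n\ge h(M)$, then all these flats do, and the bundle is split. If
$2\le n<h(M)$, then Theorem~\ref{main} and Lemma~\ref{lower} provide a minimal
failure $F_0,\dots,F_n$ of flats. The points $w_i=\one_{F_i}$ define a bundle
that is not split.
\end{proof}

\begin{corollary}\label{rank-n}
Let $M$ have rank $n\ge2$. The bundles with matroid $M$ on the fan of
$\mathbb P^n$ that are not split are exactly those with
\[
 \Phi(v_i)=a_i\one_{F_i}+d_i\one\qquad(0\le i\le n),
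\]
where $a_i>0$ and $d_i$ are integers, and $F_0,\dots,F_n$ is a frame of points
or a frame of hyperplanes.
\end{corollary}

\begin{proof}
By Lemma~\ref{rays}, such data define a bundle that is not split. Conversely,
if $\Phi$ is not split, then the flats in the flags of the $w_i=\Phi(v_i)$
contain a minimal failure. It has at most $n+1$ members, and it is not covered
by $n$ of the flags. So it can be written as $F_0,\dots,F_n$ with $F_i$ in the
flag of $w_i$, and it is a frame by Proposition~\ref{extremal}. It remains to
exclude a flat $G\notin\{\varnothing,F_i,E\}$ from the flag of $w_i$.

For $j\ne i$, a basis adapted to all flags except the $j$th is adapted to $G$
and to all $F_l$ with $l\ne j$. For a frame of points, this shows that $G$ is
a join of at most $n-1$ points $F_l$ with $l\ne j$. Since $G\supsetneq F_i$,
it follows that $G$ contains some $F_{j'}$ with $j'\ne i$. Taking $j=j'$, we
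find that $F_{j'}$ lies in the join of at most $n-1$ other points of the
frame, which is impossible. For a frame of hyperplanes the same argument
applies, with intersections in place of joins and inclusions reversed.
\end{proof}

\end{document}
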